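\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Pac}{P_{\rm ac}}
\newcommand{\Ps}{P_{\rm s}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
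\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title{\bf The Landauer-B\"uttiker Formula\\ for Arbitrary Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{quote}
{\bf Abstract.} We prove that the Landauer-B\"uttiker formula for an ideal Fermi gas holds as soon as
its two sides are defined. No Mourre estimate is needed, infinitely many channels may be open, and
singular continuous spectrum is allowed. In particular, the formula holds on manifolds with arbitrary
ends, under an optimal decay condition on the occupation numbers. This solves a problem of Ben S\^aad
and Pillet. We show that the trace class is the largest ideal of couplings for which the formula is
always true. For particle transport through Kato smooth couplings we extend it to the Hilbert-Schmidt
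class, which is again optimal. In all these cases we also obtain the Levitov formula, a large deviation
principle and a central limit theorem for the transferred particle numbers.
\end{quote}

\section{Introduction}

A sample in contact with reservoirs of independent fermions carries a steady current when the
reservoirs are not in mutual equilibrium. The Landauer-B\"uttiker formula \cite{La,BILP} predicts this
current from the one-particle scattering matrix and the occupation numbers of the reservoirs. The
formula makes no reference to the shape of the reservoirs or to the nature of the spectrum. Its known
proofs restrict at least one of them.

The formula was derived within the theory of nonequilibrium steady states (NESS) by Aschbacher,
Jak\v si\'c, Pautrat and Pillet \cite{AJPP} and by Nenciu \cite{N}. They compare the Hamiltonian $H$ with
a decoupled one under a trace class condition. Cornean, Neidhardt, Wilhelm and Zagrebnov \cite{CNWZ}
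removed the assumption of semiboundedness when the resolvent difference is trace class. They also
showed that the singular spectrum of the decoupled Hamiltonian does not contribute. In \cite{AJPP,CNWZ}
the steady state is constructed under the assumption that $H$ has no singular continuous spectrum.

Ben S\^aad and Pillet \cite{BP} gave a geometric version of the formula, in which no decoupling is
used. Their main result, Theorem~6.7, rests on five hypotheses (H1)--(H5). These include a Mourre
estimate (H3) and a trace condition involving the conjugate operator (H4). Together, the hypotheses
exclude singular continuous spectrum and allow only finitely many open channels. Ends with a metric
$\dd x^2+r(x)^2g$, $r(x)\to\infty$, such as Euclidean and hyperbolic ends, are therefore not covered.
Their treatment is posed as an open problem in \cite[Section~5.2]{BP}.

The fluctuations of the transferred charge are described by the formula of Levitov and Lesovik
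\cite{LL}. Its finite time version was studied in \cite{ABGK}. The large time limit has been derived for
special models with one-dimensional leads, see \cite{HS,BD,JOPP} and \cite[Section~3.4]{BP}.

\medskip
Our results are the following.
\begin{itemize}
\item The Landauer-B\"uttiker formula holds whenever the M\o ller operators exist and are complete and
the regularized current is trace class (Theorem~\ref{LB1}). A local trace condition on the coupling
implies both properties (Theorem~\ref{LB2}). There is no assumption on the spectrum of $H$. In
particular, (H3) and (H4) can be deleted from the main theorem of \cite{BP}.

\item The formula holds for magnetic Schr\"odinger operators on $d$-dimensional manifolds or domains,
whatever their ends (Theorem~\ref{Ends}). For particle transport, the occupation numbers need only be
dominated by a nonincreasing function $w$ with
$\int_0^\infty w(\varepsilon)\varepsilon^{(d-1)/2}\dd\varepsilon<\infty$. This condition is sharp.

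\item The Landauer integral is always a lower bound for the rate at which particles pass from one
reservoir to another. Equality holds, without any regularization, for trace class couplings and for
Kato smooth Hilbert-Schmidt couplings (Theorem~\ref{Transfer}). Neither class can be enlarged
(Propositions~\ref{Counter} and~\ref{Junction}). We know of no earlier proof of the formula beyond
the trace class setting.

\item Equality in this bound implies the Levitov formula, a large deviation principle and a central
limit theorem (Theorem~\ref{FCS}).
\end{itemize}
The last two items concern particle numbers only. We do not treat the counting statistics of the energy.

Several ingredients are classical. The trace formula \eqref{static} is a form of the stationary
representation of trace class scattering theory \cite[Chapter~7]{Y}. Asymptotic projections go back to
Davies and Simon \cite{DS}. Our treatment of the singular spectrum uses almost commuting finite rank
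projections, an idea from the work of Carey and Pincus \cite{CP} and Voiculescu \cite{V}; the paper
\cite{CP} is also used in \cite{CNWZ}. The windows of Section~\ref{Windows} are close in spirit to the
wave packets of \cite{ML,HS}, and the rescaling of time in Definition~\ref{Symbol} is borrowed from
\cite{JOPP,BP}. Trace class estimates for compactly supported changes of a complete manifold are known,
see \cite{Ca,HPW}. What we need in addition is their sharp dependence on the energy.

\medskip
The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{Background} fixes the notation, and Section~\ref{Traces} computes traces which grow
linearly with time.
\item Section~\ref{LBSection} proves the Landauer-B\"uttiker formula and discusses its optimality.
\item Section~\ref{FCSSection} deals with counting statistics and Section~\ref{EndsSection} with
manifolds. A local elliptic estimate is proved in Appendix~\ref{App}.
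\end{itemize}

\section{Mathematical background}\label{Background}

\subsection{Spectral analysis and scattering theory}

All Hilbert spaces are separable, inner products are linear in the second argument, and
$\langle x\rangle=(1+x^2)^{1/2}$. We write $\cL^p$ for the Schatten classes. We often use that
$\tr(Y_nC)\to\tr(YC)$ if $C\in\cL^1$ and the bounded sequence $Y_n$ converges weakly to $Y$.

Let $H$ be self-adjoint, let $\Pac$ be the projection onto its absolutely continuous subspace, and put
$$
\Ps=I-\Pac,\qquad\gamma^t(B)=\e^{\ii tH}B\e^{-\ii tH}.
$$
A bounded operator is {\em conserved} if it is invariant under $\gamma$. Commutators $[H,B]$ are
understood as forms on $\Dom H$. We identify $\Ran\Pac$ with a direct integral
$\int^\oplus\mathfrak h(\varepsilon)\,\dd\varepsilon$ in which $H$ is multiplication by $\varepsilon$. The
conserved operators $X$ with $X=X\Pac$ form the algebra $\fD$ of decomposable operators. We denote
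their fibers by $X(\varepsilon)$ and set
$$
\Tr X=\int\tr X(\varepsilon)\,\frac{\dd\varepsilon}{2\pi},
$$
which makes sense if $X\ge0$ or if $\Tr|X|<\infty$.

We say that a bounded operator $B$ {\em has asymptotes} if the limits
$$
B^\pm=\slim_{t\to\pm\infty}\gamma^t(B)\Pac
$$
and the analogous limits for $B^*$ exist. Such operators form a $C^*$-algebra, and $B\mapsto B^\pm$ are
$*$-morphisms into $\fD$. By the Riemann-Lebesgue lemma, $B^\pm=0$ if $B$ and $B^*$ are $H$-compact.

An $H$-bounded operator $G$ is {\em $H$-smooth} if $\int\|G\e^{-\ii tH}u\|^2\dd t\le c\|u\|^2$ for
$u\in\Dom H$. We use the following facts, see \cite[Theorems~XI.7 and XIII.23--25]{RS} and
\cite[Chapter~4]{Y}.
\begin{itemize}
\item (Pearson) If $[H,B]\in\cL^1$, then $B$ has asymptotes.
\item (Kato) If $[H,B]=G_1^*G_2$ with $H$-smooth $G_1,G_2$, then $B$ has asymptotes.
\item (Kato) A bounded $G$ is $H$-smooth if $\sup_{z\notin\rr}\|G(H-z)^{-1}G^*\|<\infty$. A bounded
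$H$-smooth operator vanishes on $\Ran\Ps$.
\end{itemize}

\subsection{Symbols}

\begin{Def}\label{Symbol}
A norm bounded family $(X_t)_{t>0}$ has the {\em symbol} $X\in\fD$ if, for all $\sigma\in\,]0,1[$,
$$
\slim_{t\to\infty}\gamma^{-\sigma t}(X_t)\Pac=X,\qquad\slim_{t\to\infty}\gamma^{-\sigma t}(X_t^*)\Pac=X^*.
$$
\end{Def}

Since $X=\Pac X$, taking symbols respects sums, products and adjoints. By polynomial approximation,
$h(X_t)$ has the symbol $h(X)\Pac$ if $X_t=X_t^*$ and $h$ is continuous. If $B$ has asymptotes, then the
constant family $B$ has the symbol $B^-$, and the family $\gamma^t(B)$ has the symbol $B^+$.

\section{Traces per unit time}\label{Traces}

In this section $H$ is an arbitrary self-adjoint operator.

\subsection{Windows}\label{Windows}

Let $(e_i(\varepsilon))_{i\ge1}$ be a measurable orthonormal basis of $\mathfrak h(\varepsilon)$, with
$e_i(\varepsilon)=0$ for $i>\dim\mathfrak h(\varepsilon)$. Put $u_{n,i}=1_{[-n,n]}e_i$ and
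$$
K_n=\frac1{2\pi}\sum_{i\le n}u_{n,i}(u_{n,i},\,\cdot\,).
$$
Let $\Pi_n\in\fD$ project each fiber onto the span of the $u_{n,i}(\varepsilon)$, $i\le n$. Then
$\Pi_n\uparrow\Pac$ and
\begin{equation}\label{trK}
\tr(XK_n)=\Tr(\Pi_nX\Pi_n),\qquad X\in\fD.
\end{equation}
Plancherel's theorem gives
$$
\int_\rr(v,\gamma^s(K_n)v)\,\dd s=\sum_{i\le n}\int_{-n}^n|(e_i(\varepsilon),(\Pac v)(\varepsilon))|^2\dd\varepsilon
=(v,\Pi_nv).
$$
By monotonicity it follows that
\begin{equation}\label{window}
0\le\int_a^b\gamma^s(K_n)\,\dd s\le\Pi_n,\qquad
\slim_{a\to-\infty,\,b\to\infty}\int_a^b\gamma^s(K_n)\,\dd s=\Pi_n.
\end{equation}

\subsection{Almost conserved operators}

\begin{Def}
A bounded operator $B$ is {\em almost conserved} if $\gamma^t(B)-B\in\cL^1$ for all $t\in\rr$.
\end{Def}

These operators form a $*$-algebra. It contains $\cL^1$, the conserved operators, and every $B$ with
$\Phi=\ii[H,B]\in\cL^1$, since then $\gamma^t(B)-B=\int_0^t\gamma^s(\Phi)\,\dd s$. The aim of this
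subsection is the following formula.

\begin{Prop}\label{Master}
An almost conserved operator $B$ has asymptotes, and $\Tr|B^+-B^-|<\infty$. For every family $Y_t$ with
symbol $Y$,
$$
\lim_{t\to\infty}\frac1t\tr\big(Y_t(\gamma^t(B)-B)\big)=\Tr\big(Y(B^+-B^-)\big).
$$
\end{Prop}

We need two lemmas.

\begin{Lem}\label{Smoothing}
Let $p\in\{1,2\}$ and let $B$ be bounded, with $\gamma^t(B)-B\in\cL^p$ for all $t$. Then:
\begin{enumerate}[(i)]
\item $\|\gamma^t(B)-B\|_p\le c(1+|t|)$.
\item There is a bounded $\bar B$ such that $B-\bar B\in\cL^p$ and $\ii[H,\bar B]\in\cL^p$.
\item $1_\Delta(H)B1_{\Delta'}(H)\in\cL^p$ if ${\rm dist}(\Delta,\Delta')\ge1$.
\item $1_\Delta(H)[H,B]1_\Delta(H)\in\cL^p$ if $\Delta$ is bounded.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $t\mapsto\|\gamma^t(B)-B\|_p$ is finite, even, subadditive and lower semicontinuous. By
Baire's theorem it is bounded on some interval, hence near $0$. This gives (i).

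Take a Schwartz function $\varphi$ with integral $1$ whose Fourier transform is supported in $[-1,1]$,
and put $\bar B=\int\varphi(s)\gamma^s(B)\,\dd s$. Then
$$
\bar B-B=\int\varphi(s)(\gamma^s(B)-B)\,\dd s,\qquad
\ii[H,\bar B]=-\int\varphi'(s)(\gamma^s(B)-B)\,\dd s,
$$
and (ii) follows from (i). If ${\rm dist}(\Delta,\Delta')\ge1$, then $1_\Delta(H)\bar B1_{\Delta'}(H)=0$. For
$B$ of finite rank this follows from the spectral theorem, and in general by bounded strong
approximation. Thus (ii) gives (iii). It gives (iv) because $H1_\Delta(H)$ is bounded.
\end{proof}

The next lemma says that the singular spectrum carries no current on average.

\begin{Lem}\label{Singular}
If $B$ is bounded and $\Phi=\ii[H,B]\in\cL^1$, then
$$
\lim_{t\to\infty}\Big\|\frac1t\int_0^t\gamma^s(\Phi\Ps)\,\dd s\Big\|_1=0.
$$
\end{Lem}

\begin{proof}
The time averages are contractions of $\cL^1$. They tend to zero on the operators $\gamma^r(C)-C$,
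$C\in\cL^1$, $r\in\rr$, and hence on their closed span. The annihilator of this span consists of the
conserved operators. By the Hahn-Banach theorem it suffices to prove that $\tr(\Ps Y\Phi)=0$ for all
conserved $Y$.

Let $(v_i)$ be an orthonormal basis of $\Ran\Ps$ and let $m\ge1$. There is a compact set
$\mathcal K\subset\rr$ of Lebesgue measure zero with $\|v_i-1_{\mathcal K}(H)v_i\|<1/m$ for $i\le m$. Let
$I_1,\dots,I_N$ be the intervals of the form $[lh,(l+1)h[$, $l\in\zz$, which meet $\mathcal K$. They lie in
the $h$-neighborhood of $\mathcal K$, so $Nh\le m^{-2}$ if $h$ is small enough.

Let $p_l$ be the projection onto the span of the vectors $1_{\mathcal K\cap I_l}(H)v_i$, $i\le m$. These
projections are mutually orthogonal. Subtracting the midpoint of $I_l$ from $H$, we see that
$\|[H,p_l]\|_1\le mh$. The finite rank projection $\pi_m=\sum_lp_l\le\Ps$ therefore satisfies
$\|[H,\pi_m]\|_1\le1/m$, and $\|v_i-\pi_mv_i\|<1/m$ for $i\le m$. So $\pi_m\to\Ps$ strongly. Since
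$Y\Phi=\ii[H,YB]$ and $\Ran\pi_m\subset\Dom H$,
\[
\tr(\Ps Y\Phi)=\lim_m\tr(\pi_mY\Phi)=-\ii\lim_m\tr([H,\pi_m]YB)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Master}]
Adding a trace class operator to $B$ affects none of the assertions. By Lemma~\ref{Smoothing} we may
thus assume that $\Phi=\ii[H,B]\in\cL^1$. The asymptotes exist by Pearson's theorem. Put $C=B^+-B^-$.
For $X\in\fD$, \eqref{window} and \eqref{trK} give
\begin{align*}
\tr(X\Phi\Pi_n)&=\lim_{a\to\infty}\int_{-a}^a\tr\big(X\gamma^{-s}(\Phi)K_n\big)\,\dd s\\
&=\lim_{a\to\infty}\tr\big(X(\gamma^a(B)-\gamma^{-a}(B))K_n\big)=\Tr(\Pi_nXC\Pi_n).
\end{align*}
Write $C=U|C|$ and take $X=U^*$. Monotone convergence gives $\Tr|C|\le\|\Phi\|_1$. We may now let
$n\to\infty$ for any $X\in\fD$ and obtain
\begin{equation}\label{static}
\tr(X\Phi)=\Tr\big(X(B^+-B^-)\big).
\end{equation}
By Lemma~\ref{Singular},
$$
\frac1t\tr\big(Y_t(\gamma^t(B)-B)\big)=\int_0^1\tr\big(\Pac\gamma^{-\sigma t}(Y_t)\Phi\big)\,\dd\sigma+o(1).
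$$
The integrand is bounded and tends to $\tr(Y\Phi)$. We conclude by \eqref{static}.
\end{proof}

\subsection{Regular families}

\begin{Def}
A family $X_t$ with symbol $X$ is {\em regular} if
$\lim_{t\to\infty}t^{-1}\|X_t\|_2^2=\Tr(X^*X)<\infty$.
\end{Def}

\begin{Prop}\label{Regular}
\begin{enumerate}[(i)]
\item If $X_t$ has the symbol $X$, then $\liminf t^{-1}\|X_t\|_2^2\ge\Tr(X^*X)$ in $[0,\infty]$.
\item The regular families form a two-sided $*$-ideal in the algebra of families with a symbol.
\item If $X_t$ and $Y_t$ are regular, then $t^{-1}\tr(Y_t^*X_t)\to\Tr(Y^*X)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\Pi_{n,t}=\int_0^t\gamma^s(K_n)\,\dd s$. By \eqref{window}, $0\le\Pi_{n,t}\le I$, and so
$$
\frac1t\|X_t\|_2^2=\int_0^1\tr\big(\gamma^{-\sigma t}(X_t^*X_t)K_n\big)\,\dd\sigma
+\frac1t\|X_t(I-\Pi_{n,t})^{1/2}\|_2^2.
$$
The first term tends to $\Tr(\Pi_nX^*X\Pi_n)$, which increases to $\Tr(X^*X)$ as $n\to\infty$. This proves
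(i). It also shows that $X_t$ is regular if and only if
\begin{equation}\label{tight}
\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\|X_t(I-\Pi_{n,t})^{1/2}\|_2^2=0.
\end{equation}
This condition is preserved by sums and by left multiplication with bounded families. The definition of
regularity is invariant under taking adjoints. This proves (ii), and (iii) follows by polarization.
\end{proof}

\begin{Lem}\label{Tame}
Let $\mathfrak A$ be the set of operators $B$ with asymptotes for which the family $\gamma^t(B)-B$ is
regular. Then $\mathfrak A$ is an algebra. It contains the almost conserved operators, and every bounded
$B$ with $[H,B]=G_1^*G_2$, where $G_1,G_2$ are $H$-smooth and $G_2\in\cL^2$.
\end{Lem}

\begin{proof}
The first assertion follows from Proposition~\ref{Regular}~(ii) and the identity
$$
\gamma^t(BC)-BC=(\gamma^t(B)-B)\gamma^t(C)+B(\gamma^t(C)-C).
$$
Put $X_t=\gamma^t(B)-B$. If $B$ is almost conserved, apply Proposition~\ref{Master} with $Y_t=X_t^*$. In the
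last case $B$ has asymptotes by Kato's theorem, and
$$
|(u,X_tv)|\le\int_0^t\|G_1\e^{-\ii sH}u\|\,\|G_2\e^{-\ii sH}v\|\,\dd s
$$
gives $X_t^*X_t\le c\int_0^t\gamma^s(G_2^*G_2)\,\dd s$. Hence
$$
\frac1t\|X_t(I-\Pi_{n,t})^{1/2}\|_2^2\le c\int_0^1\tr\big(G_2^*G_2(I-\gamma^{-\sigma t}(\Pi_{n,t}))\big)\,\dd\sigma.
$$
By \eqref{window} the right hand side tends to $c\|G_2(I-\Pi_n)\|_2^2$. As $n\to\infty$ this tends to
$c\|G_2\Ps\|_2^2=0$, so \eqref{tight} holds.
\end{proof}

\section{The Landauer-B\"uttiker formula}\label{LBSection}

\subsection{Model and hypotheses}

We use the two Hilbert space setting of \cite{BP}. The one-particle Hamiltonian $H$ is self-adjoint on
$\cH$. Reservoir $k\in\{1,\dots,M\}$ is described by a self-adjoint operator $\wt H_k$ on a space
$\wt\cH_k$ and a partial isometry $J_k:\wt\cH_k\to\cH$. We always assume that the projections
$1_k=J_kJ_k^*$ are mutually orthogonal, and that the projection $1_0=I-\sum_k1_k$ onto the sample is
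$H$-compact.

We apply the previous sections to $\wh H=H\oplus\wt H_1\oplus\dots\oplus\wt H_M$, regarding all operators
as blocks of operators on the direct sum. For instance,
$\gamma^t(J_k)=\e^{\ii tH}J_k\e^{-\ii t\wt H_k}$. Our first hypothesis serves to define the scattering
matrix.

\begin{description}
\item[(W) Scattering.] Each $J_k$ has asymptotes.
\end{description}

The asymptotes $\Omega_k^\pm=J_k^\pm$ are the M\o ller operators. Since taking asymptotes is a
$*$-morphism, $P_k^\pm=1_k^\pm=\Omega_k^\pm\Omega_k^{\pm*}$ are mutually orthogonal projections. As
$P_0^\pm=1_0^\pm=0$, their sum is $\Pac(H)$. The projections onto outgoing and incoming states are
$\wt P_k^\pm=\Omega_k^{\pm*}\Omega_k^\pm$. We write $s_{kj}(\varepsilon)$ for the fibers of
$\Omega_k^{+*}\Omega_j^-$.

The gas is described by ${\rm CAR}(\cH)$ with the dynamics $\tau^t(a(u))=a(\e^{\ii tH}u)$. Let
$0\le\wt T_j\le I$ be conserved operators on $\wt\cH_j$. The initial state is the gauge invariant
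quasi-free state $\omega_T$ generated by
$$
T=\sum_{j=1}^MT_j,\qquad T_j=J_j\wt T_jJ_j^*.
$$
Thus $\omega_T\circ\tau^t(\dd\Gamma(C))=\tr(T\gamma^t(C))$ for $C\in\cL^1$. A NESS is a weak-$*$ limit point
of $t^{-1}\int_0^t\omega_T\circ\tau^s\,\dd s$ as $t\to\infty$. We do not assume that it is unique. Under
(W) we have $T_j^\pm=\Omega_j^\pm\wt T_j\Omega_j^{\pm*}$, and we write $f_j(\varepsilon)$ for the fibers of
$\wt P_j^-\wt T_j\wt P_j^-$.

A {\em weight} is a bounded Borel function $w:\rr\to\,]0,\infty[$ such that $1/w$ is locally bounded. We
shall see that each of the next two hypotheses implies (W).

\begin{description}
\item[(T) Trace class coupling.] There is a weight $w$ such that $J_kw(\wt H_k)$ and $w(H)J_k$ are almost
conserved for all $k$.
\item[(S) Smooth Hilbert-Schmidt coupling.] There is a self-adjoint $H'$ on $\cH$ with $H-H'\in\cL^1$ such
that $H'J_k-J_k\wt H_k=G_k^*\wt G_k$ as forms, for all $k$. Here $G_k$ is $H'$-smooth, $\wt G_k$ is
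$\wt H_k$-smooth, and $\wt G_k\wt T_k^{1/2}$ extends to a Hilbert-Schmidt operator.
\end{description}

\begin{Rem}
Hypothesis (T) holds for some weight as soon as $h(H)J_k-J_kh(\wt H_k)\in\cL^1$ for all
$h\in C_0^\infty(\rr)$. Indeed, let $E_n=1_{[-n,n]}(\wh H)$. Use this condition for $h$ and for
$\e^{\ii t\varepsilon}h(\varepsilon)$, where $h=1$ on $[-n,n]$. It shows that $J_kE_n$ and $E_nJ_k$ are almost
conserved. If $c_n$ bounds the constants of Lemma~\ref{Smoothing}~(i) for these operators, we can take
$w=\sum_n2^{-n}(1+c_n)^{-1}1_{[-n,n]}$. In particular, the trace conditions of \cite{AJPP,N,CNWZ}
imply (T).
\end{Rem}

\subsection{Charges and steady currents}

Fix $k$. A {\em charge of order} $\alpha\ge0$ is a self-adjoint operator $Q$ on $\cH$ or on $\wt\cH_k$ such
that $Q\langle\wh H\rangle^{-\alpha}$ is bounded and conserved. The first kind includes the temperate
charges of \cite{BP}, and the second the charges of \cite{CNWZ}. We use the following notation:
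$$
\begin{array}{llll}
Q\text{ on }\cH:&\Xi=1_k,&q^\pm(\varepsilon)\text{ the fibers of }\Omega_k^{\pm*}Q\Omega_k^\pm;\\[3pt]
Q\text{ on }\wt\cH_k:&\Xi=J_k,&q^\pm(\varepsilon)\text{ the fibers of }\wt P_k^\pm Q\wt P_k^\pm.
\end{array}
$$
The charge in reservoir $k$ is $\Xi Q\Xi^*$. As in \cite{BP}, we regularize its current by setting
$$
\Phi_{\eta,g}=\ii[H,g(H)\Xi Q_\eta\Xi^*g(H)],\qquad Q_\eta=Q(1+\eta\wh H^2)^{-\alpha/2}.
$$
Here $\eta>0$, and $g$ is a real bounded Borel function with compact support. The Landauer-B\"uttiker
integrand is
$$
F(\varepsilon)=\sum_{j=1}^M\tr\Big\{f_j(\varepsilon)\big(s_{kj}(\varepsilon)^*q^+(\varepsilon)s_{kj}(\varepsilon)
-\delta_{kj}q^-(\varepsilon)\big)\Big\}.
$$

\begin{Theo}\label{LB1}
Assume {\rm(W)} and $\Phi_{\eta,g}\in\cL^1$. Then $F$ is defined almost everywhere on $\{g\ne0\}$, the
function $g^2F$ is integrable, and
\begin{equation}\label{LBreg}
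\lim_{t\to\infty}\frac1t\int_0^t\omega_T\circ\tau^s(\dd\Gamma(\Phi_{\eta,g}))\,\dd s
=\int\frac{g(\varepsilon)^2F(\varepsilon)}{(1+\eta\varepsilon^2)^{\alpha/2}}\,\frac{\dd\varepsilon}{2\pi}.
\end{equation}
In particular, this is the value of $\omega^+(\dd\Gamma(\Phi_{\eta,g}))$ in every NESS $\omega^+$.
\end{Theo}

\begin{Theo}\label{LB2}
Assume {\rm(T)}. Then {\rm(W)} holds and every $\Phi_{\eta,g}$ is trace class. Suppose moreover that
\begin{equation}\label{decay}
\wt T_j\le c\,\langle\wt H_j\rangle^{-\alpha}w(\wt H_j),\qquad j=1,\dots,M.
\end{equation}
Then $F$ is integrable. For every NESS $\omega^+$, and every sequence of cutoffs $0\le g_n\le1$ which
tends to $1$ almost everywhere,
$$
\lim_{n\to\infty}\lim_{\eta\downarrow0}\omega^+(\dd\Gamma(\Phi_{\eta,g_n}))=\int F(\varepsilon)\,\frac{\dd\varepsilon}{2\pi}.
$$
\end{Theo}

\begin{proof}[Proof of Theorem~\ref{LB1}]
The operator $B=g(H)\Xi Q_\eta\Xi^*g(H)$ is almost conserved, and the time average in \eqref{LBreg}
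equals $t^{-1}\tr(T(\gamma^t(B)-B))$. By Proposition~\ref{Master} it converges to
$$
\Tr\big(T^-(B^+-B^-)\big)=\sum_j\Tr\big(\wt P_j^-\wt T_j\wt P_j^-\,\Omega_j^{-*}(B^+-B^-)\Omega_j^-\big),
$$
and $\Tr|B^+-B^-|<\infty$. For both kinds of charges, the fibers of $B^\pm$ are
$g^2(1+\eta\varepsilon^2)^{-\alpha/2}\Omega_k^\pm q^\pm\Omega_k^{\pm*}$. The fibers of
$\Omega_j^{-*}(B^+-B^-)\Omega_j^-$ are therefore
$g^2(1+\eta\varepsilon^2)^{-\alpha/2}(s_{kj}^*q^+s_{kj}-\delta_{kj}q^-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LB2}]
By Proposition~\ref{Master}, $J_kw(\wh H)$ and $J_k^*w(\wh H)$ have asymptotes. Since $w(\wh H)$ has dense
range, (W) follows.

As $g/w$ is bounded, $J_k^*g(H)$ is almost conserved. Let $E=1_\Delta(\wh H)$, where $\Delta$ is a bounded
interval containing $\supp g+[-1,1]$. Then
$$
1_kg(H)=(J_kE)(J_k^*g(H))+J_k(I-E)J_k^*g(H).
$$
The first term is a product of almost conserved operators. The second is trace class by
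Lemma~\ref{Smoothing}~(iii). So $\Xi^*g(H)$ is almost conserved for both choices of $\Xi$, and hence so is
$g(H)\Xi Q_\eta\Xi^*g(H)$. Lemma~\ref{Smoothing}~(iv) gives $\Phi_{\eta,g}\in\cL^1$.

Put $m(\varepsilon)=\|\Omega_k^+(\varepsilon)-\Omega_k^-(\varepsilon)\|_1$. Proposition~\ref{Master}, applied to
$J_kw(\wt H_k)$, shows that $wm$ is integrable. The fibers of $\Xi^+Q\Xi^{+*}-\Xi^-Q\Xi^{-*}$ have trace norm
at most $C\langle\varepsilon\rangle^\alpha m(\varepsilon)$. With \eqref{decay} this gives $|F|\le C'wm$. The result
follows from \eqref{LBreg} by dominated convergence.
\end{proof}

\begin{Rem}
Hypotheses (H1), (H2) and (H5) of \cite{BP} imply (T), with $J_k=J_k^{(r)}$, $r\ge2$, and
$w=\langle\varepsilon\rangle^{-\nu-1}$. To see this we use the notation of that paper, drop the index $k$, and
put $R=(H+\ii)^{-\nu-1}$, $\wt R=(\wt H+\ii)^{-\nu-1}$. It is shown in \cite[Appendix~A]{BP}, from these
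three hypotheses, that
$$
(HM^{(r)}-M^{(r)}\wt H)\wt R\in\cL^1,\qquad RM^{(r)}-M^{(r)}\wt R\in\cL^1\qquad(r\ge1).
$$
Thus $M^{(r)}\wt R$ and $RM^{(r)}$ are almost conserved. Let $\phi=\wt\chi^{(r-1)}-\wt\chi^{(r+1)}$, so that
$\phi\wt R\in\cL^1$ by (H5). Hypothesis (H1) gives $M^{(r-1)}-M^{(r+1)}=J^{(r-1)}\phi$ and
$$
J^{(r)}-M^{(r)}=(J^{(r)}-M^{(r)})\phi=(M^{(r-1)}-M^{(r+1)})(\tilde1^{(r)}-\wt\chi^{(r)}).
$$
Hence $(J^{(r)}-M^{(r)})\wt R$ and $R(J^{(r)}-M^{(r)})$ are trace class, which proves (T). For this weight,
\eqref{decay} is the condition on the state in \cite[Theorem~6.7]{BP}. So the formula of that theorem
holds, in every NESS, without (H3) and (H4).
\end{Rem}

\subsection{Particle transfer without regularization}

Let $1\le j\le M$, $0\le k\le M$ and $k\ne j$. The mean number of particles which start in reservoir $j$
and are found in $\Ran1_k$ at time $t$ is
$$
N_{kj}(t)=\|1_k\e^{-\ii tH}T_j^{1/2}\|_2^2\in[0,\infty].
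$$
Landauer's prediction for its growth rate is
$$
L_{kj}=\Tr(P_k^+T_j^-P_k^+)=\int\tr\big(s_{kj}(\varepsilon)f_j(\varepsilon)s_{kj}(\varepsilon)^*\big)\frac{\dd\varepsilon}{2\pi},
$$
where $s_{0j}=0$. The mean gain of reservoir $k$ is $\sum_{j\ne k}N_{kj}-\sum_{l\ne k}N_{lk}$. By unitarity
of the scattering matrix, the same combination of the $L_{kj}$ is the Landauer-B\"uttiker integral for
$Q=I$. The following property is thus a refined form of the formula, free of cutoffs.

\begin{description}
\item[(L)] $\lim_{t\to\infty}t^{-1}N_{kj}(t)=L_{kj}<\infty$ for all $k\ne j$.
\end{description}

\begin{Theo}\label{Transfer}
\begin{enumerate}[(i)]
\item If {\rm(W)} holds, then $\liminf_{t\to\infty}t^{-1}N_{kj}(t)\ge L_{kj}$.
\item If {\rm(T)} holds and $\wt T_j\le c\,w(\wt H_j)$ for all $j$, then {\rm(L)} holds.
\item If {\rm(S)} holds, then {\rm(W)} and {\rm(L)} hold.
\end{enumerate}
\end{Theo}

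\begin{proof}
(i) Apply Proposition~\ref{Regular}~(i) to $\gamma^t(1_k)T_j^{1/2}$, whose symbol is $P_k^+(T_j^-)^{1/2}$.

(ii) We have $\wt T_j=w(\wt H_j)Y$ with $Y$ bounded. Hence $(\gamma^t(J_j)-J_j)\wt T_j\in\cL^1$, and
$$
\gamma^t(T_j)-T_j=(\gamma^t(J_j)-J_j)\wt T_j\gamma^t(J_j^*)+J_j\wt T_j(\gamma^t(J_j)-J_j)^*
$$
shows that $T_j$ is almost conserved. Since $1_kT_j=0$, Proposition~\ref{Master} gives
$$
\frac1tN_{kj}(t)=-\frac1t\tr\big(\gamma^t(1_k)(\gamma^t(T_j)-T_j)\big)\longrightarrow-\Tr\big(P_k^+(T_j^+-T_j^-)\big)=L_{kj}.
$$

(iii) Add to $\wh H$ the summand $H'$, acting on a copy $\cH'$ of $\cH$. Then $J_j=I'J_j'$, where $J_j'$ is
$J_j$ viewed as a map into $\cH'$ and $I':\cH'\to\cH$ is the identity. The operator $I'$ is almost
conserved, and $J_j'$ has asymptotes by Kato's theorem. This proves (W). By Lemma~\ref{Tame}, both $I'$
and $J_j'\wt T_j^{1/2}$ belong to $\mathfrak A$. So does their product $B=J_j\wt T_j^{1/2}$. Therefore
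$$
X_t=\gamma^t(1_k)B=-\gamma^t(1_k)(\gamma^t(B)-B)
$$
is regular. Since $BB^*=T_j$, we have $\|X_t\|_2^2=N_{kj}(t)$, and the symbol satisfies
$\Tr(XX^*)=L_{kj}$.
\end{proof}

\subsection{Two simple models}

The first model shows that the trace class cannot be replaced by a larger ideal. It is a transport
analogue of Kuroda's theorem \cite{Ku}. Note that an ideal not contained in $\cL^1$ contains an operator
with singular values in $\ell^2\setminus\ell^1$: if $\kappa_n$ is nonincreasing and not summable, then
neither is $\min(\kappa_n,1/n)$, by Cauchy condensation.

\begin{Prop}\label{Counter}
Let $(v_n)\in\ell^2\setminus\ell^1$ be a positive sequence. There is a system with two reservoirs and
bounded Hamiltonians such that {\rm(W)} holds, the couplings $HJ_k-J_k\wt H_k$ have the singular values
$v_n$, and $N_{21}(t)$ is finite for all $t$, but
$$
L_{21}=0,\qquad\limsup_{t\to\infty}t^{-1}N_{21}(t)=\infty.
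$$
\end{Prop}

\begin{proof}
Let $h_\ell$ be the adjacency operator of $\{-\ell+1,\dots,\ell\}\subset\zz$, for $1\le\ell\le\infty$. Let $p$ be
the projection onto the sites $x\ge1$, and put $n_\ell(s)=\|p\,\e^{-\ii sh_\ell}(I-p)\|_2^2$. The infinite
chain has one perfectly transmitted channel at each energy in $]-2,2[$. Theorem~\ref{Transfer} thus
gives $n_\infty(s)/s\to2/\pi>1/2$. By strong convergence and Fatou's lemma,
$\liminf_\ell n_\ell(s)\ge n_\infty(s)$.

Split the indices into finite sets $I_m$ with $\sum_{n\in I_m}v_n\ge m$. Choose $t_m\ge m$ such that
$n_\infty(v_nt_m)>v_nt_m/2$ for all $n\in I_m$. Then choose finite lengths $\ell_n$ such that
$n_{\ell_n}(v_nt_m)>v_nt_m/2$.

Let $H=\bigoplus_nv_nh_{\ell_n}$, and let $1_1$ and $1_2$ project onto the left and right halves of the
chains. Let $J_k$ be the inclusion of $\Ran1_k$, and put $\wt H_k=J_k^*HJ_k$, $\wt T_1=I$, $\wt T_2=0$. The
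couplings have the singular values $v_n$, and Duhamel's formula gives $N_{21}(t)\le t^2\sum v_n^2$. All the
Hamiltonians have pure point spectrum, so (W) holds and $L_{21}=0$. However, $N_{21}(t_m)\ge mt_m/2$.
\end{proof}

An explicit failure occurs already in the weak trace class. For $v_n=1/n$ and $\ell_n=1$ we get
$N_{21}(t)=\sum_n\sin^2(t/n)\sim\pi t/2$, a finite nonzero current with no scattering states.

\medskip
The second model is an infinitely extended tunnel junction. Let $d\ge2$, and let $\wt H_1,\wt H_2$ be the
adjacency operators of two copies of $\mathbb N\times\zz^{d-1}$. Let $\cH=\wt\cH_1\oplus\wt\cH_2$, let $J_k$ be
the inclusions, and put $H=H_0+V$ with $H_0=\wt H_1\oplus\wt H_2$. The operator $V$ joins the two copies
of the boundary site $y\in\zz^{d-1}$ by a bond of strength $v(y)$, where $v$ is real and bounded. It is
trace class only if $v\in\ell^1$.

\begin{Prop}\label{Junction}
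If $v\in\ell^2$, then {\rm(W)} and {\rm(L)} hold for all $\wt T_1,\wt T_2$. If $v\notin\ell^2$ and $\wt T_1=I$,
then $N_{21}(t)=\infty$ for arbitrarily large $t$.
\end{Prop}

\begin{proof}
Let $P_\partial$ project onto the two boundary layers. The boundary Green function of the half-line has
modulus at most $1$. A Fourier transform in $y$ thus gives $\|P_\partial(H_0-z)^{-1}P_\partial\|\le1$ for
$z\notin\rr$.

If $v\in\ell^2$, we delete finitely many bonds to obtain $V'$ with $\|V'\|\le1/2$, and put $H'=H_0+V'$.
Since $V'=P_\partial V'P_\partial$, the resolvent equation gives $\|P_\partial(H'-z)^{-1}P_\partial\|\le2$. So (S)
holds with $G_k=P_\partial$ and $\wt G_k=V'J_k$.

Conversely, let $\wt T_1=I$ and suppose that $N_{21}(t)<\infty$ for all large $t$. By reflection symmetry,
$\gamma^t(1_1)-1_1\in\cL^2$ for these $t$, and then for all $t$ by the group property.
Lemma~\ref{Smoothing}~(iv) gives $[H,1_1]\in\cL^2$, that is, $v\in\ell^2$.
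\end{proof}

\section{Full counting statistics}\label{FCSSection}

In this section we assume (W) and (L), and we take $t$ so large that all $N_{kj}(t)$ are finite.

We first define the statistics by a thermodynamic limit. Let $\pi_n\to I$ strongly, where the $\pi_n$ are
finite rank projections on $\cH$ commuting with all $1_k$. The quasi-free state generated by
$T^{(n)}=T^{1/2}\pi_nT^{1/2}$ is a density matrix on Fock space. It has a bounded number of particles and
commutes with the $\dd\Gamma(1_k)$. Measure $\dd\Gamma(1_1),\dots,\dd\Gamma(1_M)$ in this state at time $0$,
and again at time $t$. Let $\mathbb P_t^{(n)}$ be the law of the increment $\xi\in\zz^M$.

Levitov's operator need not be trace class here, so we extend the determinant. For a Hilbert-Schmidt
block matrix $Z$ whose diagonal blocks $Z_{jj}$ are trace class, put
$$
\Det(I+Z)={\det}_2(I+Z)\exp\sum_j\tr Z_{jj}.
$$
Here $\det_2(I+Z)=\det((I+Z)\e^{-Z})$, which is continuous on $\cL^2$ \cite[Chapter~9]{Si}. If $Z\in\cL^1$,
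then $\Det$ is the Fredholm determinant. We write $s=[s_{kj}]$, $f=\bigoplus_jf_j$ and
$\e^\lambda=\bigoplus_j\e^{\lambda_j}$.

\begin{Theo}\label{FCS}
Assume {\rm(W)} and {\rm(L)}.
\begin{enumerate}[(i)]
\item $\mathbb P_t^{(n)}$ converges weakly to a probability measure $\mathbb P_t$ which does not depend on
the choice of the $\pi_n$.
\item For all $\lambda\in\rr^M$, the limit
$e(\lambda)=\lim_{t\to\infty}t^{-1}\log\mathbb E_t(\e^{\lambda\cdot\xi})$ exists and is given by the Levitov formula
$$
e(\lambda)=\int\log\Det\Big(I+f^{1/2}\big(\e^{-\lambda/2}s^*\e^\lambda s\,\e^{-\lambda/2}-I\big)f^{1/2}\Big)(\varepsilon)\,
\frac{\dd\varepsilon}{2\pi}.
$$
\item The function $e$ is real analytic, and $\xi/t$ satisfies the large deviation principle with speed
$t$ and rate function $x\mapsto\sup_\lambda(\lambda\cdot x-e(\lambda))$.
\item Each cumulant of $\xi$, divided by $t$, converges to the corresponding derivative of $e$ at $0$.
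The law of $t^{-1/2}(\xi-\mathbb E_t\xi)$ converges to the centered Gaussian with covariance $e''(0)$.
\end{enumerate}
\end{Theo}

\begin{proof}
(i) For $\lambda\in\mathbb C^M$ put $\lambda_0=0$ and
$$
B=\sum_{k=0}^M\e^{\lambda_k}1_k,\qquad\Theta=\sum_{j=1}^M\e^{-\lambda_j/2}T_j^{1/2},\qquad
Z_t=\Theta(\gamma^t(B)-B)\Theta.
$$
Property (L) says that the families $X_t^{kj}=\gamma^t(1_k)T_j^{1/2}$, $k\ne j$, are regular. Since
$\sum_k\gamma^t(1_k)=I$,
\begin{equation}\label{Z}
Z_t=\Theta\sum_{j}\sum_{k\ne j}\e^{-\lambda_j/2}(\e^{\lambda_k}-\e^{\lambda_j})X_t^{kj},\qquad
1_jZ_t1_j=\sum_{k\ne j}(\e^{\lambda_k-\lambda_j}-1)X_t^{kj*}X_t^{kj}.
\end{equation}
So $Z_t$ is regular, and its diagonal blocks are trace class.

The standard identity $\omega_{T^{(n)}}(\Gamma(Y))=\det(I+T^{(n)}(Y-I))$ gives
$$
\mathbb E_t^{(n)}(\e^{\lambda\cdot\xi})=\omega_{T^{(n)}}\big(\Gamma(B^{-1/2}\gamma^t(B)B^{-1/2})\big)=\det(I+\pi_nZ_t\pi_n).
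$$
As $n\to\infty$, $\pi_nZ_t\pi_n\to Z_t$ in $\cL^2$, and the diagonal blocks converge in $\cL^1$. The right hand
side therefore tends to $\Det(I+Z_t)$, an entire function of $\lambda$. L\'evy's continuity theorem gives
(i). All exponential moments are bounded uniformly in $n$, so
$\mathbb E_t(\e^{\lambda\cdot\xi})=\Det(I+Z_t)$.

(ii) Let $\lambda$ be real and $\kappa=\exp(-2\max_k|\lambda_k|)$. We have $I+Z_t=I-T+\Theta\gamma^t(B)\Theta$ and
$\Theta\gamma^t(B)\Theta\ge\kappa T$. Hence $I+Z_t\ge\kappa$. With $h(x)=(\log(1+x)-x)/x^2$, \eqref{Z} gives
$$
\log\mathbb E_t(\e^{\lambda\cdot\xi})=\sum_j\sum_{k\ne j}(\e^{\lambda_k-\lambda_j}-1)N_{kj}(t)+\tr\big(Z_th(Z_t)Z_t\big).
$$
The symbol of $Z_t$ is $Z=\Theta^-(B^+-B^-)\Theta^-$. By Proposition~\ref{Regular}, the family $h(Z_t)Z_t$ is
regular and
\begin{equation}\label{elambda}
e(\lambda)=\sum_j\sum_{k\ne j}(\e^{\lambda_k-\lambda_j}-1)L_{kj}+\Tr\big(Z^2h(Z)\big).
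\end{equation}
The operator $\bigoplus_j\Omega_j^-$ maps the incoming states unitarily onto $\Ran\Pac(H)$. It transforms the
fibers of $Z$ into $f^{1/2}(\e^{-\lambda/2}s^*\e^\lambda s\,\e^{-\lambda/2}-I)f^{1/2}$. The diagonal blocks of this
matrix are $\sum_{k\ne j}(\e^{\lambda_k-\lambda_j}-1)f_j^{1/2}s_{kj}^*s_{kj}f_j^{1/2}$. So the two terms of
\eqref{elambda} are the contributions of the two factors of $\Det$.

(iii), (iv) Fix a real $\lambda^0$, with its constant $\kappa$. On a small complex ball around $\lambda^0$ we have
$\|Z_t(\lambda)-Z_t(\lambda^0)\|\le\kappa/2$ for all $t$. There $\|(I+xZ_t)^{-1}\|\le2/\kappa$ for $x\in[0,1]$, and
$$
\psi_t(\lambda)=\sum_j\sum_{k\ne j}(\e^{\lambda_k-\lambda_j}-1)N_{kj}(t)-\int_0^1x\tr\big(Z_t^2(I+xZ_t)^{-1}\big)\,\dd x
$$
is a holomorphic extension of $\log\mathbb E_t(\e^{\lambda\cdot\xi})$. By \eqref{Z} and (L), $\psi_t/t$ is bounded on
the ball, uniformly in large $t$. By Vitali's theorem it converges there locally uniformly, with all its
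derivatives.

Thus $e$ is real analytic, and the G\"artner-Ellis theorem \cite[Theorem~2.3.6]{DZ} gives (iii). Taking
$\lambda^0=0$ gives the convergence of the cumulants. As in \cite{Br}, the central limit theorem follows from
the Taylor expansion
\[
\psi_t(\ii\theta/\sqrt t)-\ii\theta\cdot\mathbb E_t\xi/\sqrt t=-\tfrac12\,\theta\cdot e''(0)\theta+o(1).\qedhere
\]
\end{proof}

\section{Manifolds with arbitrary ends}\label{EndsSection}

A {\em structure} consists of an open subset $\fM$ of a smooth $d$-dimensional Riemannian manifold $\fX$,
a real locally bounded $1$-form $A$ on $\fX$, and a potential $0\le V\in L^1_{\rm loc}(\fM)$. Completeness
is not required. Its Hamiltonian is the operator on $L^2(\fM)$ associated with the closure of the form
$$
\mathfrak q(u)=\|\nabla_{\!A}u\|^2+\|V^{1/2}u\|^2,\qquad\nabla_{\!A}u=\dd u+\ii Au,\quad u\in C_0^\infty(\fM).
$$
We call a subset of $\fM$ {\em bounded} if it is relatively compact in $\fX$.

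Let $H$ be the Hamiltonian of $\fM$, and let $\fR_1,\dots,\fR_M\subset\fM$ be disjoint open sets whose union
has bounded complement. We assume that each $\fR_k$ is a common end of $\fM$ and of a reference structure
$\wt\fM_k$, with Hamiltonian $\wt H_k$. By this we mean the following.
\begin{itemize}
\item $\fR_k$ is also an open subset of $\wt\fM_k$, with the same metric and potentials.
\item There is a smooth $\chi_k:\fR_k\to[0,1]$ with bounded gradient such that, in both structures,
$\supp\chi_k$ is closed and $\fB_k=\{x\in\fR_k\,|\,\chi_k(x)<1\}$ is bounded.
\end{itemize}
The operator $J_k$ restricts a function to $\fR_k$ and extends it by zero.

For example, remove from $\fM$ a compact subset $\mathfrak K$ of $\fX$, and group the remaining components
into sets $\fR_k$. One may then take $\wt\fM_k=\fM$, or $\wt\fM_k=\fR_k$ (Dirichlet decoupling). In both cases
$\chi_k=1-\zeta$ will do, where $\zeta\in C_0^\infty(\fX;[0,1])$ equals $1$ near $\mathfrak K$. This covers all the
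metrics $\dd x^2+r(x)^2g$ of the problem in \cite{BP}, as well as two half-spaces joined through a hole in
a Dirichlet wall.

\begin{Theo}\label{Ends}
Let $w:\rr\to\,]0,1]$ be nonincreasing.
\begin{enumerate}[(i)]
\item If
\begin{equation}\label{sharp}
\int_0^\infty w(\varepsilon)\,\varepsilon^{(d-1)/2}\,\dd\varepsilon<\infty,
\end{equation}
then $1_0$ is $H$-compact and {\rm(T)} holds with the weight $w$. Consequently, if
$\wt T_j\le c\langle\wt H_j\rangle^{-\alpha}w(\wt H_j)$ for all $j$, the Landauer-B\"uttiker formula holds for all
charges of order $\alpha$. Property {\rm(L)} and the conclusions of Theorem~\ref{FCS} hold as well.
\item If \eqref{sharp} fails, then on a straight cylinder the state $\wt T_1=w(\wt H_1)$, $\wt T_2=0$ has
$L_{21}=\infty$ and $t^{-1}N_{21}(t)\to\infty$.
\end{enumerate}
\end{Theo}

Part (i) applies to Fermi-Dirac distributions at all temperatures, including zero. It also applies to
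occupation numbers of order $\varepsilon^{-\beta}$ with $\beta>\alpha+(d+1)/2$. For the surfaces with cylindrical ends
treated in \cite{BP} this reads $\beta>\alpha+3/2$, whereas that paper, with $\nu=2$, requires $\beta\ge\alpha+3$.

The proof uses the following local estimate, which is proved in Appendix~\ref{App}.

\begin{Lem}\label{Local}
Let $H$ be the Hamiltonian of a structure, let $\fB$ be bounded, and put $E_\Lambda=1_{[0,\Lambda]}(H)$. For
$\Lambda\ge1$,
$$
\|1_{\fB}E_\Lambda\|_1\le C\Lambda^{d/2},\qquad\|1_{\fB}\nabla_{\!A}E_\Lambda\|_1\le C\Lambda^{(d+1)/2}.
$$
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{Ends}]
(i) By Lemma~\ref{Local}, $1_0$ is $H$-compact. We drop the index $k$, put
$\wt E_\Lambda=1_{[0,\Lambda]}(\wt H)$, and claim that
\begin{equation}\label{dyadic}
\|E_\Lambda(\gamma^t(J)-J)\|_1\le C(1+|t|)\Lambda^{(d+1)/2},\qquad\Lambda\ge1.
\end{equation}
Regard multiplication by $\chi$ as a map from $L^2(\wt\fM)$ to $L^2(\fM)$. Since $J-\chi=1_{\fB}(J-\chi)$,
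Lemma~\ref{Local} gives $\|E_\Lambda(J-\chi)\|_1\le C\Lambda^{d/2}$. It is thus enough to prove \eqref{dyadic} with
$\chi$ in place of $J$.

Both $\chi$ and $\chi^*$ map test functions to test functions, continuously for the form norms. So they map
form domains to form domains, and for $u\in\Dom H$, $v\in\Dom\wt H$,
$$
(Hu,\chi v)-(u,\chi\wt Hv)=(\nabla_{\!A}u,v\,\dd\chi)-(u\,\dd\chi,\nabla_{\!A}v).
$$
The form $\dd\chi$ vanishes outside $\fB$, and $\|\nabla_{\!A}(\wt H+\Lambda)^{-1/2}\|\le1$. By Lemma~\ref{Local}, the
operator
$$
\Psi=E_\Lambda(H\chi-\chi\wt H)(\wt H+\Lambda)^{-1/2}
$$
satisfies $\|\Psi\|_1\le C\Lambda^{d/2}$. Duhamel's formula now gives
$$
\|E_\Lambda(\gamma^t(\chi)-\chi)\wt E_{2\Lambda}\|_1\le|t|\,(3\Lambda)^{1/2}\|\Psi\|_1\le C|t|\Lambda^{(d+1)/2}.
$$
It remains to bound $Y=E_\Lambda\chi(I-\wt E_{2\Lambda})$. With $R=\wt H^{-1}(I-\wt E_{2\Lambda})$ we have
$$
Y=HE_\Lambda YR-\Psi(\wt H+\Lambda)^{1/2}R.
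$$
Here $\|HE_\Lambda\|\,\|R\|\le1/2$ and $\|(\wt H+\Lambda)^{1/2}R\|\le\Lambda^{-1/2}$. Iteration yields
$\|Y\|_1\le2\Lambda^{-1/2}\|\Psi\|_1$, which proves \eqref{dyadic}.

A dyadic decomposition now gives
$$
\|w(H)(\gamma^t(J)-J)\|_1\le C(1+|t|)\Big(1+\sum_{m\ge0}w(2^m)\,2^{m(d+1)/2}\Big),
$$
which is finite by \eqref{sharp}. The assumptions are symmetric in $\fM$ and $\wt\fM$, so the same bound
holds for $w(\wt H)(\gamma^t(J^*)-J^*)$. This is (T). The remaining assertions follow from
Theorems~\ref{LB2}, \ref{Transfer} and~\ref{FCS}.

(ii) Let $\fM=\wt\fM_k=\rr\times\Sigma$, with $\Sigma$ a closed manifold and $A=0$, $V=0$. Let $\fR_1,\fR_2$ be the
two halves of the cylinder. Each transverse mode is perfectly transmitted above its threshold. So
$\tr(s_{21}s_{21}^*)(\varepsilon)$ is the number of eigenvalues of $-\Delta_\Sigma$ below $\varepsilon$. By Weyl's law
it is asymptotic to $c\,\varepsilon^{(d-1)/2}$ with $c>0$. Hence $L_{21}=\infty$, and
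Theorem~\ref{Transfer}~(i) completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{Local}}\label{App}

Choose $\zeta_0,\dots,\zeta_{d+2}\in C_0^\infty(\fX;[0,1])$ such that $\zeta_0=1$ near $\overline{\fB}$ and
$\zeta_{l+1}=1$ on $\supp\zeta_l$. Let $U\subset\fX$ be a relatively compact open set with smooth boundary which
contains their supports. Let $\Delta_U$ be its Dirichlet Laplacian, and put $D=(I-\Delta_U/\Lambda)^{1/2}$. By
Weyl's law, the eigenvalues of $-\Delta_U$ satisfy $1+\mu_n\ge cn^{2/d}$. Therefore
\begin{equation}\label{weyl}
\|D^{-1}\|_{d+1}^{d+1}\le C\sum_n\min\big(1,\Lambda n^{-2/d}\big)^{(d+1)/2}\le C\Lambda^{d/2}.
\end{equation}
Here and below, the constants do not depend on $\Lambda\ge1$.

Let $u\in\Dom H$ and $l\le d+1$. Since $A$ is bounded on $U$, the function $\zeta_lu$, extended by zero,
belongs to $H_0^1(U)$. The localization formula
$\mathfrak q(\zeta_lu)={\rm Re}(\zeta_lu,\zeta_lHu)+\|u\,\dd\zeta_l\|^2$ gives
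$$
\|D\zeta_lu\|^2\le C\|\zeta_lu\|^2+2\Lambda^{-1}\mathfrak q(\zeta_lu)
\le C\big(\|\zeta_{l+1}u\|^2+\|\zeta_{l+1}\Lambda^{-1}Hu\|^2\big).
$$
An inequality $\|Xv\|^2\le\|Yv\|^2+\|Zv\|^2$, valid for all $v$, implies $\|X\|_p\le\|Y\|_p+\|Z\|_p$. Indeed,
$X$ is then the product of a contraction and the map $v\mapsto Yv\oplus Zv$. We take $u=E_\Lambda v$ and use
$\|\Lambda^{-1}HE_\Lambda\|\le1$ to obtain
\begin{equation}\label{step}
\|D\zeta_lE_\Lambda\|_p\le C\|\zeta_{l+1}E_\Lambda\|_p,\qquad1\le p\le\infty.
\end{equation}
By H\"older's inequality,
$$
\|\zeta_lE_\Lambda\|_{p'}\le C\|D^{-1}\|_{d+1}\|\zeta_{l+1}E_\Lambda\|_p,\qquad\frac1{p'}=\frac1p+\frac1{d+1}.
$$
We start from $\|\zeta_{d+2}E_\Lambda\|\le1$ and apply this inequality $d+1$ times. By \eqref{weyl} we arrive at
$\|\zeta_1E_\Lambda\|_1\le C\Lambda^{d/2}$, which implies the first estimate. One more use of \eqref{step} gives
$\|D\zeta_0E_\Lambda\|_1\le C\Lambda^{d/2}$. The second estimate follows, because
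$\|1_{\fB}\nabla_{\!A}u\|\le C\Lambda^{1/2}\|D\zeta_0u\|$.\qed

\end{document}
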